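\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}

\newcommand{\mysection}[1]{\section{#1}\setcounter{equation}{0}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cN{\mathcal{N}}
\newcommand\capa{\operatorname{cap}}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title[A Wiener test for conditional exit distributions]
{A Wiener test for the singularity of conditional exit distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Brownian signal in an arbitrary domain of $\bR^{d}$ is observed through a correlated noise. We find the Lebesgue decomposition of the conditional distribution of its exit time and exit point with respect to the product of Lebesgue measure and harmonic measure. The singular part lies exactly over the boundary points at which Wiener's integral diverges after the capacity density is replaced by its square. The conditional distribution of the exit time alone is singular whenever harmonic measure charges no set of dimension $d-2$, but for certain Cantor sets it has a density. For diffusions with variable coefficients in smooth domains, the absolutely continuous part consists exactly of the exits through points where the observed noise is tangent to the boundary. We also show that the observations determine the point at which a Brownian signal leaves a smooth strictly convex domain.
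\end{abstract}

\maketitle

\mysection{Main results}

Let $G\subset\bR^{d}$, $d\geq1$, be open and connected, let $K=\bR^{d}\setminus G$, and let a signal $x_{t}$ and an observation $y_{t}$ form a weak solution of
\begin{equation}\label{model}
dx_{t}=\beta_{1}\,dt+\sigma_{1}(x_{t})\,dw_{t}+\sigma(x_{t})\,db_{t},\qquad
dy_{t}=\beta_{2}\,dt+db_{t},\quad y_{0}=0 .
\end{equation}
Here $w$ and $b$ are independent Wiener processes of dimensions $d$ and $d_{1}$, and $\beta_{i}=\beta_{i}(t,x_{t},y_{t})$ are bounded Borel functions. The matrices $\sigma_{1},\sigma_{1}^{-1},\sigma$ are bounded together with all their derivatives. The initial value $x_{0}$ is independent of $(w,b)$ and has a density $\pi_{0}\in C^{\infty}_{0}(G)$. Put
$$
a=\sigma_{1}\sigma_{1}^{*}+\sigma\sigma^{*},\qquad
\tau=\inf\{t:x_{t}\in K\},\qquad
\omega(d\xi)=P(\tau<\infty,x_{\tau}\in d\xi),
$$
and suppose that $\omega\neq0$. Fix $T\in(0,\infty)$, let $\cF^{y}_{t}$ be generated by $y_{s}$, $s\le t$, and on $(0,T]\times\partial G$ define
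$$
\mu(dt,d\xi)=P(\tau\in dt,x_{\tau}\in d\xi\mid\cF^{y}_{T}),\qquad
A_{t}=\mu((0,t]\times\partial G).
$$
If $\beta_{2}=0$, then $A_{t}=P(\tau\leq t\mid\cF^{y}_{t})$. We want to know when $\mu$ and $A$ have densities.

\begin{assumption}\label{const}
We have $d_{1}=d$, the matrices $\sigma_{1}$ and $\sigma$ are constant and invertible, and $a$ is the unit matrix.
\end{assumption}

The condition on $a$ is a normalization, achieved by a linear change of coordinates. Under Assumption \ref{const}, $\omega$ has the same null sets as the harmonic measure of $G$.

For a compact subset $F$ of an open ball $B$, let $\capa(F,B)$ be the infimum of $\int|D\zeta|^{2}\,dx$ over $\zeta\in C^{\infty}_{0}(B)$ with $\zeta\geq1$ on $F$. For $\xi\in\partial G$ set
$$
\lambda(\xi,r)=r^{2-d}\capa\big(K\cap\bar B_{r}(\xi),B_{2r}(\xi)\big).
$$
This function is bounded. By Wiener's test and Kellogg's theorem, $\int_{0}^{1}\lambda(\xi,r)\,dr/r=\infty$ for $\omega$-almost all $\xi$. The set which matters here is
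$$
\Sigma=\Big\{\xi\in\partial G:\int_{0}^{1}\lambda^{2}(\xi,r)\,\frac{dr}{r}=\infty\Big\}.
$$
In the following theorem no regularity of $G$ is required, and the sizes of $\sigma_{1}$ and $\sigma$ play no role.

\begin{theorem}\label{main}
Under Assumption \ref{const}, with probability one the measures $\mu(dt,d\xi)$ and $dt\,\omega(d\xi)$ are mutually singular on $(0,T]\times\Sigma$ and mutually absolutely continuous on $(0,T]\times(\partial G\setminus\Sigma)$.
\end{theorem}

The question comes from the work of Krylov and Wang \cite{KW}, where the filter at the exit time is expressed through processes of the type of $A$. In the absence of drifts, and under Assumption \ref{const}, $\mu$ is the flux through $\partial G$ of the solution of
$$
d\pi_{t}=(1/2)\Delta\pi_{t}\,dt-\sigma^{ik}D_{i}\pi_{t}\,db^{k}_{t}
$$
with zero lateral condition, so that a density of $\mu$ is a substitute for the normal derivative of $\pi_{t}$.

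The closest earlier result is due to Krylov \cite{Kr}. He proved that $A$ is singular if $G=(0,1)$, the drifts vanish, and $\sigma_{1}/\sigma$ is a sufficiently small constant, by showing that at each fixed time the normal derivative is zero. A large-time counterpart of the latter fact, for every ratio, is the theorem of Mallein and Mi\l o\'s \cite{MM} that the quenched probability of staying above a Brownian wall decays with an exponent larger than $1/2$. In the opposite direction, the exit time has an intensity in one-dimensional models with independent observation noise \cite{DL}, \cite{Ce}. Du \cite{Du20}, \cite{Du26} obtained second-order boundary regularity for SPDEs in smooth domains when the noise is tangent to the whole boundary.

Our next result concerns the exit time alone. We write $f\asymp g$ if $N^{-1}g\leq f\leq Ng$ for a constant $N$.

\begin{theorem}\label{time}
Let Assumption \ref{const} hold.

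(i) If $\liminf_{r\downarrow0}\lambda(\xi,r)>0$ for $\omega$-almost all $\xi$, or if $\omega$ vanishes on all Borel sets of Hausdorff dimension at most $d-2$, then $A$ is singular (a.s.).

(ii) Suppose that there is a Borel function $\varphi$ such that, for $\omega$-almost all $\xi$, we have $\lambda(\xi,r)\asymp\varphi(r)$ as $r\downarrow0$, with constants which may depend on $\xi$. If $\int_{0}\varphi^{2}(r)\,dr/r=\infty$, then $A$ is singular (a.s.). Otherwise $dA$ is equivalent to Lebesgue measure on $(0,T]$ (a.s.).
\end{theorem}

Assertion (i) covers intervals, Lipschitz domains, and simply connected plane domains. It does not extend to all domains.

\begin{corollary}\label{cantor}
Let $d=3$, $\nu\in(0,1]$, and $l_{k}=8^{-k}\exp(k^{\nu})$. Let $K$ be the Cantor set obtained from the unit cube by repeatedly replacing each cube of side $l_{k}$ with its eight corner cubes of side $l_{k+1}$. Under Assumption \ref{const}, with probability one $A$ is absolutely continuous and strictly increasing if $\nu<1/2$, and singular if $\nu\geq1/2$.
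\end{corollary}

In smooth domains we can treat the general system \eqref{model}, with $\sigma$ of any, possibly varying, rank.

\begin{theorem}\label{smooth}
Let $G$ be bounded and of class $C^{\infty}$, let $n$ be the inward unit normal, and put $\rho=\sigma^{*}n/\sqrt{n\cdot an}$ on $\partial G$. Then with probability one
\begin{equation}\label{recover}
\lim_{\varepsilon\downarrow0}\frac{1}{\ln(1/\varepsilon)}
\int_{\varepsilon}^{\tau}\frac{y_{\tau-s}-y_{\tau}}{s^{3/2}}\,ds
=\sqrt{8/\pi}\,\rho(x_{\tau}),
\end{equation}
the absolutely continuous part of $dA_{t}$ is $\mu(dt,\{\rho=0\})$, and its singular part is $\mu(dt,\{\rho\neq0\})$. In particular, $A$ is absolutely continuous (a.s.) if and only if $\sigma^{*}n=0$ on $\partial G$.
\end{theorem}

\begin{remark}
Suppose that $\rho$ is one-to-one, as it is if Assumption \ref{const} holds and $G$ is strictly convex. Then \eqref{recover} recovers $x_{\tau}$ without error from $\tau$ and the observations made before $\tau$. The conditional distribution of the signal at the exit time is then a point mass.
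\end{remark}

\begin{remark}
Theorem \ref{main} is a complete criterion for the pair $(\tau,x_{\tau})$. For $\tau$ alone, we do not claim a necessary and sufficient condition when $\omega$ charges sets of dimension $d-2$ and the hypothesis of Theorem \ref{time}(ii) fails. We also do not treat variable or degenerate $\sigma$ in rough domains.
\end{remark}

The square can be explained informally as follows. Run backward from $\tau$, the signal is pushed away from $K$ by a drift whose energy at scale $r$ is of order $\lambda(\xi,r)$. The observer sees only an average of this drift over a ball of radius $r$, and the energy of the average is of order $\lambda^{2}(\xi,r)$. One then expects a dichotomy like Kakutani's \cite{Ka}. Besides classical potential theory, we borrow the time reversal of Nagasawa \cite{Na}, its connection with Bessel processes due to Williams \cite{Wi}, and the familiar device of computing a second moment with two conditionally independent copies of a process.

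In Section \ref{s2} we derive Theorem \ref{main} from three lemmas, which are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} contains the proofs of Theorem \ref{time} and Corollary \ref{cantor}, and Section \ref{s6} that of Theorem \ref{smooth}. The classical facts we need are collected in Section \ref{s7}.

\mysection{Proof of Theorem \protect\ref{main}}\label{s2}

We denote by $N,c$ various positive constants, by $p_{t}$ the Gaussian density on $\bR^{d}$ with covariance $tI$, and by $W$ Wiener measure on $\bR^{d_{1}}$-valued paths over the time interval at hand. Up to and including Lemma \ref{reduce} we work in the setting of either Theorem \ref{main} or Theorem \ref{smooth}.

The law of $y_{[0,T]}$ is equivalent to $W$. Hence, over a Borel set $\Xi\subset\partial G$, the measure $\mu$ is a.s.\ absolutely continuous, equivalent, or singular with respect to $dt\,\omega(d\xi)$ if and only if the law of $(\tau,x_{\tau},y_{[0,T]})$ on $\{\tau\leq T,x_{\tau}\in\Xi\}$ is so with respect to $dt\,\omega(d\xi)\,W(dy)$. The same holds for $A$, with $\xi$ omitted. By Girsanov's theorem these properties, the null sets of $\omega$, and \eqref{recover} do not depend on $\beta_{1},\beta_{2}$. We therefore choose the drifts so that $(x_{t},y_{t})$ has the symmetric generator
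\begin{equation}\label{gen}
\tfrac12\operatorname{div}(\mathbf a D),\qquad
\mathbf a=\begin{pmatrix}a&\sigma\\ \sigma^{*}&I\end{pmatrix}.
\end{equation}
Under Assumption \ref{const} this means that $\beta_{1}=\beta_{2}=0$.

Let $P_{x}$ be the law of this process started at $(x,0)$, and let $p^{G}_{t}(x,x')$ be the transition density of $x_{t}$ killed at $\tau$. The function
$$
u(x)=E_{x}\int_{0}^{\tau}\pi_{0}(x_{t})\,dt
$$
is bounded, and it is smooth and positive in $G$. On $\{\tau<\infty\}$ put
$$
X_{s}=x_{(\tau-s)^{+}},\qquad Y_{s}=y_{(\tau-s)^{+}}-y_{\tau}.
$$
Let $\cG_{s}$ be generated by $(X_{t},Y_{t},I_{\tau>t})$, $t\leq s$. By a {\em germ event} we mean an element of $\bigcap_{s>0}\cG_{s}$, always regarded as a subset of $\{\tau<\infty\}$. Let $Q^{\xi}$ be the conditional law of $(\tau,X,Y)$ given $\tau<\infty$ and $X_{0}=\xi$.

Call a law $Q$ of such triples {\em admissible} if for all $s>0$ and Borel $H\geq0$, on $\{\tau>s\}$,
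\begin{equation}\label{markov}
\begin{gathered}
E_{Q}\big[H(\tau-s,X_{s+\cdot},Y_{s+\cdot}-Y_{s})\mid\cG_{s}\big]=\hat H(X_{s}),\\
\hat H(x):=\frac1{u(x)}E_{x}\int_{0}^{\tau}\pi_{0}(x_{t})H(t,x_{\cdot\wedge t},y_{\cdot\wedge t})\,dt .
\end{gathered}
\end{equation}
In other words, at positive times $(X,Y)$ is Doob's $u$-transform of the killed process. By Lemma \ref{reversal}, $P(\cdot\mid\tau<\infty)$ and $\omega$-almost all $Q^{\xi}$ are admissible, and conditioning on a germ event preserves admissibility.

We record three consequences of \eqref{markov}. First, there are functions $q_{s}\geq0$, vanishing on $K$, such that
\begin{equation}\label{q}
Q(X_{s}\in dx,\tau>s)=q_{s}(x)u(x)\,dx,\qquad
q_{s+t}=\int q_{s}(x)p^{G}_{t}(x,\cdot)\,dx .
\end{equation}
Moreover, the law of $(X_{s+\cdot},Y_{s+\cdot}-Y_{s})$ on $[0,t]$, restricted to $\{\tau>s+t\}$, is
\begin{equation}\label{law}
\int dx\,q_{s}(x)\,I_{\tau>t}\,u(x_{t})\,P_{x}.
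\end{equation}
For $Q=Q^{\xi}$ we write $q^{\xi}_{s}$.

Second, put $v_{s}=I_{s<\tau}D\ln u(X_{s})$. On an extension of the probability space there are independent Wiener processes $w',b'$ such that for $0<s<\tau$
\begin{equation}\label{sde}
\begin{aligned}
dX_{s}&=(\beta_{1}+av_{s})\,ds+\sigma_{1}\,dw'_{s}+\sigma\,db'_{s},\\
dY_{s}&=(\beta_{2}+\sigma^{*}v_{s})\,ds+db'_{s},
\end{aligned}
\end{equation}
with the coefficients evaluated at $X_{s}$. This is the usual equation of a $u$-transform. It defines the increments of $w',b'$ after any positive time, and hence these processes themselves.

Third, under Assumption \ref{const} and $P_{x}$, the process $(\sigma^{*})^{-1}y_{t}-(x_{t}-x_{0})$ is a Brownian motion with covariance $(\sigma\sigma^{*})^{-1}-I$ which is independent of $x_{\cdot}$. The weight in \eqref{markov} involves only $x_{\cdot}$. Applying \eqref{markov} at times tending to zero, we obtain
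\begin{equation}\label{noise}
V_{s}:=(\sigma^{*})^{-1}Y_{s}=X_{s}-X_{0}+\eta_{s},\qquad s\leq\tau,
\end{equation}
where, under $Q$, $\eta$ is a Brownian motion with that covariance, independent of $(\tau,X)$.

We say that $Y$ is {\em locally Wiener} under $Q$ if the total variation distance between the law of $Y_{[0,h]}$ and $W$ tends to zero as $h\downarrow0$. In that case $Q(Y\in\cN)=0$ for every $W$-null set $\cN$ determined by the germs of paths at zero. For a germ event $\Gamma$ put $\Xi_{\Gamma}=\{\xi:Q^{\xi}(\Gamma)>0\}$.

\begin{lemma}\label{reduce}
Let $\Xi\subset\partial G$ be a Borel set.

(i) Suppose that, for $\omega$-almost every $\xi\in\Xi$ and all small $h$, the measure $Q^{\xi}(Y_{[0,h]}\in\cdot\,,\tau>h)$ has a density $f^{\xi}_{h}$ with respect to $W$. Then $\mu\ll dt\,\omega$ over $\Xi$ (a.s.). If, in addition, Assumption \ref{const} holds and $W(f^{\xi}_{h}>0)\to1$ as $h\downarrow0$, then the two measures are equivalent over $\Xi$ (a.s.).

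(ii) Unless $\mu\perp dt\,\omega$ over $\Xi$ (a.s.), there is a germ event $\Gamma\subset\{X_{0}\in\Xi\}$ with $P(\Gamma)>0$ such that $Y$ is locally Wiener under $Q^{\xi}(\cdot\mid\Gamma)$ for $\omega$-almost all $\xi\in\Xi_{\Gamma}$.

(iii) Unless $A$ is singular (a.s.), there is a germ event $\Gamma$ with $P(\Gamma)>0$ such that $Y$ is locally Wiener under $P(\cdot\mid\Gamma)$.
\end{lemma}

Proof. (i) Time reversal preserves $W$, and given the past up to $\tau$ the increments of $y$ on $[\tau,T]$ have a law equivalent to $W$. So it suffices to compare, for fixed $\xi$, the $Q^{\xi}$-law of $(\tau,Y_{[0,\tau]})$ with $dt\,W(dY_{[0,t]})$.

By \eqref{markov}, on $\{\tau>h\}$ the conditional law of $(\tau-h,Y_{h+\cdot}-Y_{h})$ given $\cG_{h}$ has a density with respect to $dt\,W$. Together with the existence of $f_{h}^{\xi}$ this gives absolute continuity on $\{\tau>h\}$, and we let $h\downarrow0$. Under Assumption \ref{const} the conditional density at $(t,b_{\cdot})$ is
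$$
u(x)^{-1}E\big[\pi_{0}(x+\sigma_{1}w_{t}+\sigma b_{t});\
x+\sigma_{1}w_{s}+\sigma b_{s}\in G\text{ for all }s\leq t\big],
$$
where $x=X_{h}$ and only $w$ is averaged. It is positive, because $G$ is connected and the law of $\sigma_{1}w$ has full support. Hence the two measures are equivalent on $\{t>h,f^{\xi}_{h}>0\}$, and again we let $h\downarrow0$.

(ii) Let $\cN_{k}$ be an $\omega\times W$-null set carrying the singular part of the law of $(X_{0},Y_{[0,1/k]})$. Put $\cN=\limsup_{k}\cN_{k}$ and
$$
\Gamma=\{X_{0}\in\Xi,\ (X_{0},Y)\notin\cN\},
$$
which is a germ event. The set of $(t,\xi,y)$ such that $(\xi,y_{(t-\cdot)^{+}}-y_{t})\in\cN$ is null for $dt\,\omega\,W$. Therefore $P(\Gamma)=0$ would imply singularity over $\Xi$.

For almost every $\xi\in\Xi_{\Gamma}$, under $Q=Q^{\xi}(\cdot\mid\Gamma)$, the singular part of the law of $Y_{[0,1/k]}$ has mass
$$
\delta_{k}\leq Q((\xi,Y)\in\cN_{k})\to0 .
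$$
Condition the density of the remaining part on $Y_{[0,h]}$. By backward martingale convergence and Blumenthal's law, the result tends to $1-\delta_{k}$ in $L_{1}(W)$ as $h\downarrow0$. Since $k$ is arbitrary, $Y$ is locally Wiener under $Q$.

(iii) The same argument applies with $X_{0}$ and $\omega$ omitted. \qed

\medskip
From here to the end of Section \ref{s5}, Assumption \ref{const} is in force. The substance of the proof is in the following three lemmas.

\begin{lemma}\label{thick}
Let $\Gamma$ be a germ event with $P(\Gamma)>0$.

(i) If $Y$ is locally Wiener under $P(\cdot\mid\Gamma)$, then $\lambda(\cdot,r)\to0$ in $\omega$-measure on $\Xi_{\Gamma}$ as $r\downarrow0$.

(ii) If $Y$ is locally Wiener under $Q^{\xi}(\cdot\mid\Gamma)$ for $\omega$-almost all $\xi\in\Xi_{\Gamma}$, then $\lambda(\xi,0+)=0$ for $\omega$-almost all $\xi\in\Xi_{\Gamma}$.
\end{lemma}

\begin{lemma}\label{conv}
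For $\omega$-almost every $\xi\notin\Sigma$ the densities $f^{\xi}_{h}$ exist for small $h$, and $f^{\xi}_{h}\to1$ in $L_{2}(W)$ as $h\downarrow0$.
\end{lemma}

\begin{lemma}\label{div}
To each $\xi'\in\Sigma$ one can attach a $W$-null set $\cN(\xi')$, determined by the germs of paths at zero, with the following property. For $\omega$-almost every $\xi$ with $\lambda(\xi,0+)=0$, and for every $\xi'\in\Sigma$ such that $\lambda(\xi',r)\asymp\lambda(\xi,r)$ as $r\downarrow0$, we have $Q^{\xi}(Y\in\cN(\xi'))=1$.
\end{lemma}

{\bf Proof of Theorem \ref{main}}. Equivalence over $\partial G\setminus\Sigma$ follows from Lemmas \ref{conv} and \ref{reduce}(i).

Suppose that singularity over $\Sigma$ fails, and take $\Gamma$ from Lemma \ref{reduce}(ii) with $\Xi=\Sigma$. By Lemma \ref{thick}(ii), almost every $\xi\in\Xi_{\Gamma}$ is a point of $\Sigma$ with $\lambda(\xi,0+)=0$. Lemma \ref{div} with $\xi'=\xi$ gives $Q^{\xi}(Y\in\cN(\xi)\mid\Gamma)=1$. This is impossible, since $Y$ is locally Wiener under $Q^{\xi}(\cdot\mid\Gamma)$. \qed

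\mysection{Proof of Lemma \protect\ref{thick}}\label{s3}

A $u$-transform does not change the transition density on the diagonal, whereas killing decreases it. Thus near $K$ the reversed signal closes a loop less often than a Wiener process does. We first put this in a form which is stable under weak convergence.

Fix $\delta\in(0,1)$ and a radial Lipschitz probability density $\phi$ supported in $\bar B_{\delta}$, and set $\phi_{r}=r^{-d}\phi(\cdot/r)$. This is a mixture of uniform distributions on spheres of radii at most $\delta r$. Let $\Psi\geq0$ be the same mixture of the Green functions, for $\frac12\Delta$ and with pole at $0$, of the corresponding balls. Then $\Psi$ is supported in $\bar B_{\delta r}$, $\int\Psi\,dx\leq\delta^{2}r^{2}$, and $\frac12\Delta\Psi$ equals $\phi_{r}$ minus the unit mass at $0$. By \eqref{riesz},
\begin{equation}\label{moll}
\phi_{r}*u\leq u+\Psi*\omega\quad\text{(a.e.)}.
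\end{equation}

Put $\ell(x)=(p^{G}_{r^{2}}(x,x)/p_{r^{2}}(0))^{1/2}\leq1$. The semigroup property and Cauchy's inequality give $p^{G}_{r^{2}}(x,x')\leq p_{r^{2}}(0)\ell(x)$. Hence
$$
\int p^{G}_{r^{2}}(x,x')\,\phi\Big(\frac{x'-x}{r}\Big)u(x')\,dx'
\leq p_{1}(0)\,\ell(x)\,(\phi_{r}*u)(x).
$$

Let $\Gamma'$ be any germ event of positive probability and $Q=P(\cdot\mid\Gamma')$. By \eqref{occup}, the corresponding functions $q_{s}$ satisfy $\int_{0}^{\infty}q_{s}\,ds\leq1/P(\Gamma')$ (a.e.). Take an independent random variable $\theta$, uniform on $[1,2]$, and put
$$
X'=X_{\theta r^{2}},\qquad Z=(X_{(\theta+1)r^{2}}-X')/r .
$$
From \eqref{law}, \eqref{moll}, and the last two estimates we get, for continuous $0\leq\chi\leq1$,
\begin{equation}\label{loop}
\frac{E_{Q}\chi(X')\phi(Z)I_{\tau>3r^{2}}}{p_{1}(0)}
\leq E_{Q}(\chi\ell)(X')+\delta^{2}\,\frac{\omega(\supp\chi+\bar B_{\delta r})}{P(\Gamma')}.
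\end{equation}

Next, suppose that $Y$ is locally Wiener under some admissible law. Then the finite-dimensional distributions of $V_{r^{2}\cdot}/r$ converge to those of a Brownian motion with covariance $(\sigma\sigma^{*})^{-1}$. Use \eqref{noise} and divide by the characteristic function of $\eta$. We find that the finite-dimensional distributions of $(X_{r^{2}\cdot}-X_{0})/r$ converge to those of a standard Wiener process. In particular, as $r\downarrow0$,
\begin{equation}\label{weak}
\big((X'-X_{0})/r,\ Z,\ I_{\tau>3r^{2}}\big)\to(\sqrt\theta\,Z_{1},Z_{2},1)
\quad\text{in distribution},
\end{equation}
where $Z_{1},Z_{2}$ are standard Gaussian vectors and $\theta,Z_{1},Z_{2}$ are independent. Note that $E\phi(Z_{2})\geq e^{-\delta^{2}/2}p_{1}(0)$.

(i) Take $\Gamma'=\Gamma$ and $\chi=1$ in \eqref{loop}. By \eqref{weak},
$$
\liminf_{r\downarrow0}E_{Q}\ell(X')\geq e^{-\delta^{2}/2}-\delta^{2}/P(\Gamma).
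$$
The left side does not depend on $\delta$, so $\ell(X')\to1$ in $Q$-probability. The variables $|X'-X_{0}|/r$ are tight as $r\downarrow0$, and \eqref{diag} shows that $\lambda(X_{0},r)\to0$ in $Q$-probability. This is assertion (i).

(ii) By \eqref{quasi} we may restrict $r$ to the values $2^{-j}$. By Egorov's theorem, up to a null set $\Xi_{\Gamma}$ is a countable union of sets $\Xi'$ with the following two properties. On $\Xi'$ we have $Q^{\xi}(\Gamma)\geq c'>0$, and \eqref{weak} holds under $Q^{\xi}(\cdot\mid\Gamma)$ uniformly in $\xi\in\Xi'$, in the bounded Lipschitz metric. By Besicovitch's differentiation theorem, for almost every $\xi_{0}\in\Xi'$ and all small $r$,
$$
\omega(\Xi'\cap B_{2r}(\xi_{0}))\geq\omega(B_{2r}(\xi_{0}))/2>0 .
$$
For such $\xi_{0}$ apply \eqref{loop} with
$$
\Gamma'=\Gamma\cap\{X_{0}\in\Xi'\cap B_{2r}(\xi_{0})\},\qquad
\chi(x)=(1-|x-\xi_{0}|/r)^{+}.
$$
The last term in \eqref{loop} is at most $2\delta^{2}/c'$. The law $Q$ is a mixture of the laws $Q^{\xi}(\cdot\mid\Gamma)$ with $\xi\in\Xi'\cap B_{2r}(\xi_{0})$. By the uniform convergence, $m_{r}:=E_{Q}\chi(X')\geq c(d)>0$ for small $r$, and the left side of \eqref{loop} is at least $e^{-\delta^{2}/2}m_{r}-o(1)$. By \eqref{diag}, $\ell\leq1-c\lambda(\xi_{0},r)$ on $G\cap\supp\chi$. Consequently
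$$
\limsup_{r\downarrow0}\lambda(\xi_{0},r)\leq N\delta^{2}
$$
with $N$ independent of $\delta$. Letting $\delta\downarrow0$ finishes the proof. \qed

\mysection{Proof of Lemmas \protect\ref{conv} and \protect\ref{div}}\label{s4}

For $0<r\leq1$ introduce a regularization of $\lambda$ by
$$
\Lambda(\xi,r)=r^{1/2}\Big(1+\int_{r}^{1}\lambda(\xi,t)\,t^{-3/2}\,dt\Big).
$$
It is bounded, and it tends to zero as $r\downarrow0$ if $\lambda$ does. By \eqref{quasi}, $\lambda\leq N\Lambda$ for $r\leq1/2$. Since $r\Lambda'=\Lambda/2-\lambda$,
\begin{equation}\label{Lam}
\int_{r}^{1}\Lambda\lambda\,\frac{dt}{t}=\frac12\int_{r}^{1}\Lambda^{2}\,\frac{dt}{t}+O(1).
\end{equation}
It follows that $\int_{0}^{1}\Lambda^{2}(\xi,t)\,dt/t=\infty$ if and only if $\xi\in\Sigma$. Also, by \eqref{quasi}, $\lambda(\xi,0+)=0$ for $\xi\notin\Sigma$.

For $\omega$-almost every $\xi$, the law $Q^{\xi}$ is admissible, $X_{0}=\xi$ ($Q^{\xi}$-a.s.), and
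\begin{equation}\label{good}
\liminf_{r\downarrow0}\frac{\omega(B_{r}(\xi))}{r^{d}}>0,\qquad
\int_{0}^{1}s\int q^{\xi}_{s}(x)\,e^{|x-\xi|/(2\sqrt s)}\,dx\,ds<\infty .
\end{equation}
The first inequality holds almost everywhere for any finite measure. To get the second, integrate its left side against $\omega$ over $|\xi|\leq R$. By \eqref{occup} the result is at most
$$
NE\Big[\sup_{s\leq1}\big(se^{|w_{s}|/(2\sqrt s)}\big)\,\big(R+\sup_{s\leq1}|w_{s}|\big)^{d}\Big].
$$
This is finite, as one sees by splitting $(0,1]$ into dyadic intervals and using scaling.

For the rest of the section fix such a $\xi$ with $\lambda(\xi,0+)=0$, move it to the origin, and drop it from the notation. Constants may depend on $\xi$. Let $U(r)$ be the mean of $u$ over $\partial B_{r}$, and set
$$
u_{r}(x)=u(rx)/U(r),\qquad\gamma=1+1/d .
$$
The square in Theorem \ref{main} originates in the next lemma: in $L_{\gamma}$ the gradient of $u_{r}$ is of order $\Lambda$, rather than $\Lambda^{1/2}$.

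\begin{lemma}\label{green}
For small $r$ we have $U(r)\geq cr^{1/2}$, $u_{r}(x)\leq N(1+|x|)$, and
\begin{equation}\label{grad}
\int|Du_{r}|^{\gamma}e^{-|x|/2}\,dx\leq N\Lambda^{\gamma}(r).
\end{equation}
Furthermore, $\int|u_{r}-1|e^{-|x|/2}\,dx\to0$ as $r\downarrow0$.
\end{lemma}

Proof. We use $r_{0}$ and the ratios $\kappa_{j}=U(2^{1-j})/U(2^{-j})$ from Lemma \ref{pot}. By \eqref{mean} and \eqref{good}, $U(r)\geq cr^{2}$, so that $\kappa_{j}\leq5$ for infinitely many $j$. By \eqref{ratio}, for large $j$ the inequality $\kappa_{j}\leq5$ implies $\kappa_{j+1}\leq2$. Thus the $\kappa_{j}$ are bounded, and \eqref{ratio} gives $\kappa_{j}\to1$. Being monotone, $U$ is slowly varying at zero, and
$$
U(t)\leq N(t/r)^{1/2}U(r),\qquad r\leq t\leq2r_{0}.
$$
This gives $U(r)\geq cr^{1/2}$. Together with \eqref{sup} and the boundedness of $u$, it also gives the bound on $u_{r}$.

Convolving \eqref{riesz} with a smoothly truncated fundamental solution, we see that $u$ has a weak gradient in $\bR^{d}$ and
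$$
|Du(x)|\leq N+N\int|x-x'|^{1-d}\,\omega(dx')\quad\text{(a.e.)}.
$$
Since $(d-1)\gamma<d$, Minkowski's inequality yields, for every $R\geq1$,
\begin{align*}
\Big((Rr)^{-d}\int_{B_{Rr}}|Du|^{\gamma}dx\Big)^{1/\gamma}
&\leq N+N\int(r\vee|x'|)^{1-d}\,\omega(dx')\\
&\leq N+N\int_{r}^{r_{0}}t^{-d}\omega(B_{t})\,dt .
\end{align*}
By \eqref{two}, $t^{-d}\omega(B_{t})\leq Nt^{-2}\lambda(t)(t/r)^{1/2}U(r)$. Also $1\leq Nr^{-1/2}U(r)$. Hence the right side is at most $NU(r)\Lambda(r)/r$, that is,
$$
\int_{B_{R}}|Du_{r}|^{\gamma}dx\leq NR^{d}\Lambda^{\gamma}(r),\qquad R\geq1 .
$$
This implies \eqref{grad}. By slow variation, the mean of $u_{r}$ over $B_{1}$ tends to $1$. Poincar\'e's inequality now shows that $u_{r}\to1$ in each $L_{1}(B_{R})$, and the bound on $u_{r}$ controls the tails. \qed

\medskip
We now show that killing on $K$ cannot concentrate a density. We treat two Brownian motions at once. One is the signal in $\bR^{d}$, killed on leaving $G$. The other is the pair
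\begin{equation}\label{pair}
(x+\sigma_{1}w_{t}+\sigma b_{t},\ x'+\sigma_{1}\tilde w_{t}+\sigma b_{t})
\end{equation}
in $\bR^{2d}$, killed on leaving $G\times G$, where $\tilde w$ is a further independent Wiener process. Both have nondegenerate covariance. Let $n$ be $d$ or $2d$ accordingly, and in $\bR^{2d}$ use the norm $|(x,x')|=|x|+|x'|$. For nonnegative functions $q_{s}$ evolving under the killed semigroup put
$$
g_{s}(z)=s^{-n/2}e^{-|z|/\sqrt s},\qquad
m(s)=\int q_{s}\,dz,\qquad M(s)=\|q_{s}/g_{s}\|_{L_{\infty}}.
$$

\begin{lemma}\label{stable}
For every $M_{0}$ there are $M_{1}$ and $s_{0}>0$ with the following property. If $\varepsilon\leq s_{0}$, the functions $q_{s}$ are given for $s\geq\varepsilon$, and $M(\varepsilon)\leq M_{0}m(\varepsilon)<\infty$, then $M(s)\leq M_{1}m(s)$ for all $s\in[\varepsilon,s_{0}]$.
\end{lemma}

Proof. The free transition density from $z'$ to $z$ in time $3s$ is at most $Ng_{4s}(z-z')\leq Ng_{4s}(z)e^{|z'|/(2\sqrt s)}$. By H\"older's inequality,
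\begin{equation}\label{interp}
\begin{aligned}
M(4s)&\leq N\int q_{s}e^{|z|/(2\sqrt s)}dz\\
&\leq Nm(s)^{1/3}\Big(\int q_{s}e^{3|z|/(4\sqrt s)}dz\Big)^{2/3}
\leq N_{0}\,m(s)^{1/3}M(s)^{2/3}.
\end{aligned}
\end{equation}
Also, since $g_{s}(z-z')\leq g_{s}(z)e^{|z'|/\sqrt s}$, we have $M(t)\leq NM(s)$ for $s\leq t\leq4s$.

For $L\geq1$ let $k_{L}(s)$ be the integral, against $g_{s}(z)\,dz$ over $G$ or $G\times G$, of the probability that the process started at $z$ is killed within time $Ls$. Then
\begin{equation}\label{mass}
m(t)\geq m(s)-M(s)k_{L}(s),\qquad s\leq t\leq Ls .
\end{equation}
The paths for which some $d$-dimensional component does not stay in $B_{R\sqrt s}$ during $[0,Ls]$ contribute to $k_{L}(s)$ an amount which tends to zero as $R\to\infty$, uniformly in $s$. By \eqref{hit}, the other paths contribute at most $NR^{d}\lambda(R\sqrt s)$. Hence $k_{L}(s)\to0$ as $s\downarrow0$.

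We may assume that $M_{0}\geq(2N_{0})^{3}$. Choose $s_{0}$ so that $k_{4}\leq1/(2M_{0})$ on $(0,s_{0}]$. If $s\leq s_{0}$ and $M(s)\leq M_{0}m(s)$, then $m\geq m(s)/2$ on $[s,4s]$, and
$$
M(4s)\leq2N_{0}M_{0}^{2/3}m(4s)\leq M_{0}m(4s).
$$
By induction we have $M\leq M_{0}m$ at all times $4^{j}\varepsilon\leq s_{0}$. At the intermediate times $M\leq2NM_{0}m$. \qed

\begin{lemma}\label{entr}
Let $Q=Q^{\xi}(\cdot\mid\Gamma)$, where $\Gamma$ is a germ event with $Q^{\xi}(\Gamma)>0$, and let $q_{s}$ be as in \eqref{q}. For $s=r^{2}$ put $\tilde q_{s}(x)=U(r)r^{d}q_{s}(rx)$, so that $X_{s}/r$ has density $\tilde q_{s}u_{r}$ on $\{\tau>s\}$. Then $M(s)\leq Nm(s)$ and $\tilde q_{s}\leq Ne^{-|x|}$ for small $s$, and $\tilde q_{s}\to p_{1}$ in $L_{1}$ as $s\downarrow0$.
\end{lemma}

Proof. Since $q_{s}\leq Nq^{\xi}_{s}$, \eqref{good} and the first inequality in \eqref{interp} give $\int_{0}^{1}sM(s)\,ds<\infty$. Also $M(s)>0$ for small $s$. If $M(s)\geq17M(4s)$ held for all $s\leq s_{1}$, with some $s_{1}\leq1/4$, we would get the impossible inequality
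$$
\int_{0}^{s_{1}}sM(s)\,ds\geq\frac{17}{16}\int_{0}^{4s_{1}}sM(s)\,ds .
$$
So there are arbitrarily small $s$ with $M(s)<17M(4s)$. For them $M(s)$ is finite, and \eqref{interp} gives $M(s)\leq(17N_{0})^{3}m(s)$. By Lemma \ref{stable}, $M(s)\leq Nm(s)$ for all small $s$.

Thus the probability densities $\bar q_{s}(x)=r^{d}q_{s}(rx)/m(s)$ are bounded by $Ne^{-|x|}$. For fixed $L>2$ we have $q_{s}\leq q_{s/L}*p_{s-s/L}$, and by \eqref{mass} the ratio of the integrals of the two sides tends to $1$. After scaling and normalization the right side is the density of $L^{-1/2}\zeta+w_{1-1/L}$, where $\zeta$ is independent of $w$ and $E|\zeta|\leq N$. This density is within $NL^{-1/2}$ of $p_{1}$ in $L_{1}$. Hence $\bar q_{s}\to p_{1}$ in $L_{1}$.

Finally, $m(s)U(r)\int\bar q_{s}u_{r}\,dx=Q(\tau>s)\to1$, and the integral tends to $1$ by Lemma \ref{green}. So $m(s)U(r)\to1$, and the assertions about $\tilde q_{s}=m(s)U(r)\bar q_{s}$ follow. \qed

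\medskip
{\bf Proof of Lemma \ref{conv}}. Let $\xi\notin\Sigma$ and $q_{s}=q^{\xi}_{s}$. By \eqref{law}, for $\varepsilon<h$ the law of $(Y_{\varepsilon+t}-Y_{\varepsilon})_{t\leq h-\varepsilon}$ on $\{\tau>h\}$ has the density
$$
f_{\varepsilon,h}(b_{\cdot})=\int q_{\varepsilon}(x)\,
E_{x}\big[u(x_{h-\varepsilon})I_{\tau>h-\varepsilon}\mid b_{\cdot}\big]\,dx
$$
with respect to $W$. Let $\mathbf q_{s}$, $s\geq\varepsilon$, be the density of the killed pair \eqref{pair} started at time $\varepsilon$ from $q_{\varepsilon}(x)q_{\varepsilon}(x')$, and let $\mathbf m(s)$ be its integral. Then
$$
\Phi(h):=\int f^{2}_{\varepsilon,h}\,dW=\iint\mathbf q_{h}(x,x')u(x)u(x')\,dxdx' .
$$
For fixed small $\varepsilon$ this function is bounded, and $\Phi(\varepsilon)=Q^{\xi}(\tau>\varepsilon)^{2}\leq1$.

In $G\times G$ the generator of \eqref{pair} maps $u(x)u(x')$ to
$$
Du(x)\cdot\sigma\sigma^{*}Du(x')-\pi_{0}(x)u(x')-u(x)\pi_{0}(x')\leq|Du(x)|\,|Du(x')|.
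$$
Apply It\^o's formula up to the exit times from compact subsets of $G\times G$, and then use $u\geq0$ and Fatou's lemma. This gives
$$
\Phi(h)\leq1+\int_{\varepsilon}^{h}\iint\mathbf q_{s}(x,x')|Du(x)|\,|Du(x')|\,dxdx'\,ds .
$$
By Lemma \ref{entr}, and then Lemma \ref{stable} with $n=2d$, we have $\mathbf q_{s}\leq N\mathbf m(s)g_{s}$ on $[\varepsilon,s_{0}]$, where $N$ and $s_{0}$ do not depend on $\varepsilon$. Decreasing $s_{0}$ if necessary, we conclude from Lemma \ref{green} that on this interval
$$
\Phi(s)\geq\tfrac12\mathbf m(s)U^{2}(\sqrt s),
$$
$$
\iint\mathbf q_{s}|Du(x)|\,|Du(x')|\,dxdx'\leq N\mathbf m(s)U^{2}(\sqrt s)\,\Lambda^{2}(\sqrt s)/s .
$$
By Gronwall's inequality,
\begin{equation}\label{L2}
\int f^{2}_{\varepsilon,h}\,dW\leq\exp\Big(N\int_{0}^{h}\Lambda^{2}(\sqrt s)\,\frac{ds}{s}\Big)<\infty,
\qquad\varepsilon<h\leq s_{0}.
\end{equation}

The $f_{\varepsilon,h}$ are the densities of one measure on the $\sigma$-fields generated by the increments over $[\varepsilon,h]$. As $\varepsilon\downarrow0$ these $\sigma$-fields increase and generate that of $Y_{[0,h]}$. So $f_{\varepsilon,h}$ is an $L_{2}$-bounded martingale, and its limit is the required density $f^{\xi}_{h}$. As $h\downarrow0$, both $\int f^{\xi}_{h}\,dW=Q^{\xi}(\tau>h)$ and the bound in \eqref{L2} tend to $1$. Hence $f^{\xi}_{h}\to1$ in $L_{2}(W)$. \qed

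\medskip
{\bf Proof of Lemma \ref{div}}. Given $\xi'\in\Sigma$, put $\alpha(s)=\Lambda(\xi',\sqrt s)$ and
$$
J_{\varepsilon}=\int_{\varepsilon}^{1}\alpha^{2}(s)\,\frac{ds}{s},\qquad
S_{\varepsilon}(Y)=\frac12\int_{\varepsilon}^{1}\frac{\alpha(s)}{s}\,
d\big(|V_{s}|^{2}-s\operatorname{tr}(\sigma\sigma^{*})^{-1}\big),
$$
where $V=(\sigma^{*})^{-1}Y$. The second integral is defined for every continuous path by integration by parts. Since $J_{\varepsilon}\uparrow\infty$, we can choose $\varepsilon_{k}$ with $J_{\varepsilon_{k}}=k^{2}$. Set
$$
\cN(\xi')=\{Y:\ S_{\varepsilon_{k}}(Y)/k^{2}\not\to0\}.
$$
This set is determined by germs at zero. Under $W$ we have $S_{\varepsilon}=\int_{\varepsilon}^{1}\alpha s^{-1}V_{s}\cdot dV_{s}$, whose second moment is at most $NJ_{\varepsilon}$. By the Borel--Cantelli lemma, $W(\cN(\xi'))=0$.

Now let $\lambda(\xi',r)\asymp\lambda(r)$ as $r\downarrow0$, so that $\alpha(s)\asymp\Lambda(\sqrt s)$. Suppose that the germ event $\Gamma=\{Y\notin\cN(\xi')\}$ has positive $Q^{\xi}$-measure, and put $Q=Q^{\xi}(\cdot\mid\Gamma)$. Write $s=r^{2}$, and take $s_{0}$ so small that the estimates of Lemmas \ref{green} and \ref{entr} hold for $s\leq s_{0}$. By \eqref{sde},
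$$
S_{\varepsilon}=\int_{\varepsilon}^{s_{0}}\alpha\,V_{s}\cdot v_{s}\,\frac{ds}{s}
+\int_{\varepsilon}^{s_{0}}I_{s<\tau}\frac{\alpha}{s}\,V_{s}\cdot(\sigma^{*})^{-1}db'_{s}+S',
$$
where $S'$ does not depend on $\varepsilon$ once $\varepsilon<\tau\wedge s_{0}$. Those two lemmas and \eqref{noise} give $E_{Q}|V_{s}|^{2}I_{s<\tau}\leq Ns$. So the stochastic integral has second moment at most $NJ_{\varepsilon}$. With $\zeta_{s}=V_{s}\cdot v_{s}/\alpha(s)$ we conclude that
\begin{equation}\label{Theta}
\Theta_{k}:=\frac1{J_{\varepsilon_{k}}}\int_{\varepsilon_{k}}^{s_{0}}\zeta_{s}\,\alpha^{2}(s)\,\frac{ds}{s}\to0
\quad\text{in $Q$-probability}.
\end{equation}

We claim that $E_{Q}\Theta_{k}\to0$. Write $\zeta_{s}=\zeta'_{s}+\zeta''_{s}$, where $\zeta'_{s}=\zeta_{s}I_{u(X_{s})\geq U(r)/2}$. By \eqref{noise}, Lemma \ref{entr}, and \eqref{grad},
$$
E_{Q}|\zeta'_{s}|^{\gamma}\leq\frac{N}{\Lambda^{\gamma}(r)}
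\int_{u_{r}\geq1/2}e^{-|x|}(1+|x|)^{\gamma}u_{r}^{1-\gamma}|Du_{r}|^{\gamma}\,dx\leq N .
$$
Since $u_{r}\to1$ locally in measure, H\"older's inequality and \eqref{grad} also give
$$
E_{Q}|\zeta''_{s}|\leq\frac{N}{\Lambda(r)}\int_{u_{r}<1/2}e^{-|x|}(1+|x|)|Du_{r}|\,dx\to0
$$
as $s\downarrow0$, and these expectations are bounded for $s\leq s_{0}$. Thus $\Theta_{k}$ is the sum of a sequence bounded in $L_{\gamma}$ and a sequence tending to zero in $L_{1}$. It is uniformly integrable, and the claim follows from \eqref{Theta}.

On the other hand, $\eta$ has mean zero and is independent of $(\tau,X)$, so that
$$
E_{Q}V_{s}\cdot v_{s}=\int\tilde q_{s}\,x\cdot Du_{r}\,dx
=\int p_{1}\,x\cdot Du_{r}\,dx+o(\Lambda(r)).
$$
In the last step we used \eqref{grad}, H\"older's inequality, and the fact that $|\tilde q_{s}-p_{1}|\,|x|e^{|x|/2}$ is bounded and tends to zero locally in measure. Since $xp_{1}=-Dp_{1}$, formulas \eqref{riesz} and \eqref{two} give
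\begin{align*}
\int p_{1}\,x\cdot Du_{r}\,dx
&=\frac{2r^{2}}{U(r)}\Big(\int p_{s}\,d\omega-\int p_{s}\pi_{0}\,dx\Big)\\
&\geq c\,\frac{r^{2-d}\omega(B_{2r})}{U(r)}-Nr^{3/2}\geq c\lambda(r)-o(\Lambda(r)).
\end{align*}
By \eqref{Lam} and the relation $\alpha(s)\asymp\Lambda(r)$, this implies that $\liminf_{k}E_{Q}\Theta_{k}>0$, a contradiction. \qed

\mysection{Proof of Theorem \protect\ref{time} and Corollary \protect\ref{cantor}}\label{s5}

{\bf Proof of Theorem \ref{time}}. If the integral in (ii) converges, then $\omega(\Sigma)=0$ and the assertion follows from Theorem \ref{main}.

In the remaining cases suppose that $A$ is not a.s.\ singular, and take $\Gamma$ from Lemma \ref{reduce}(iii). By Lemma \ref{thick}(i),
\begin{equation}\label{inmeas}
\lambda(\cdot,r)\to0\ \text{ in $\omega$-measure on }\Xi_{\Gamma},\qquad\omega(\Xi_{\Gamma})>0 .
\end{equation}
This contradicts the first hypothesis in (i).

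Consider the second hypothesis in (i). By \eqref{mean}, for $r=2^{-j}$ and $j\geq j_{0}$,
$$
1\leq\kappa_{j}(\xi)\leq1+N\,\omega(B_{2r}(\xi))/\omega(B_{r/2}(\xi)).
$$
Partitioning $\bR^{d}$ into cubes of diameter $r/4$, we see that the $\omega$-integral of the right side is bounded uniformly in $j$. Therefore \eqref{ratio} and \eqref{inmeas} show that $\kappa_{j}\to1$ in measure on $\Xi_{\Gamma}$, and uniform integrability gives $\int_{\Xi_{\Gamma}}\ln\kappa_{j}\,d\omega\to0$. Average over $j$ and use Fatou's lemma. For almost all $\xi\in\Xi_{\Gamma}$ we get
\begin{equation}\label{slow}
\liminf_{j\to\infty}j^{-1}\ln\big(1/U(\xi,2^{-j})\big)=0 .
\end{equation}

For $\omega$-almost all $\xi$ we have $u(\xi)=0$. If at such a point $\omega(B_{r}(\xi))\leq r^{d-2+\delta}$ for some $\delta>0$ and all small $r$, then $U(\xi,r)\leq Nr^{\delta}$ by \eqref{mean}, and \eqref{slow} fails. So $\omega$ charges the set
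$$
\Big\{\xi:\ \liminf_{r\downarrow0}\frac{\ln\omega(B_{r}(\xi))}{\ln r}\leq d-2\Big\}.
$$
By Vitali's covering lemma this set has Hausdorff dimension at most $d-2$, a contradiction.

Finally, let the integral in (ii) diverge. By \eqref{inmeas}, every sequence $r_{k}\downarrow0$ has a subsequence along which $\lambda(\xi,r_{k})\to0$ on a set of positive measure. Hence $\varphi(0+)=0$. Fix one point $\xi'$ at which $\lambda(\xi',r)\asymp\varphi(r)$. Then $\xi'\in\Sigma$, and Lemma \ref{div} shows that $Y\in\cN(\xi')$ a.s.\ on $\{\tau<\infty\}$. This is impossible, since $Y$ is locally Wiener under $P(\cdot\mid\Gamma)$. \qed

\medskip
{\bf Proof of Corollary \ref{cantor}}. We have $1/8\leq l_{k+1}/l_{k}\leq e/8$, so the gaps between the eight subcubes of a cube are comparable to its side. Let $C$ be a cube of generation $k\geq1$. At every point of $K\cap C$, the Newtonian potential of the natural probability measure on $K\cap C$ is comparable to
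$$
\sum_{j\geq k}\frac{8^{k-j}}{l_{j}}=8^{k}\sum_{j\geq k}e^{-j^{\nu}}\asymp\frac{k^{1-\nu}}{l_{k}}.
$$
Hence the Newtonian capacity of $K\cap C$ is comparable to $l_{k}k^{\nu-1}$. A ball of radius $r\asymp l_{k}$ centered on $K$ contains a cube of generation $k+O(1)$ and meets a bounded number of cubes of generation $k$. Thus $\lambda(\xi,r)\asymp(\ln(1/r))^{\nu-1}$ for all $\xi\in K$. It remains to apply Theorem \ref{time}(ii), noting that $\int^{\infty}t^{2\nu-2}\,dt$ converges exactly when $\nu<1/2$. \qed

\mysection{Proof of Theorem \protect\ref{smooth}}\label{s6}

We keep the choice \eqref{gen}. Now $u\in C^{\infty}(\bar G)$ solves $\frac12\operatorname{div}(aDu)=-\pi_{0}$ with zero boundary values. By Hopf's lemma, $Du$ is a positive multiple of $n$ on $\partial G$.

We work under $Q^{\xi}$. For $\omega$-almost every $\xi$ this law is admissible and inherits from the forward process L\'evy's modulus of continuity, so that almost surely
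\begin{equation}\label{levy}
|X_{s}-\xi|+|Y_{s}|=O\big(\sqrt{s\ln(1/s)}\big),\qquad s\downarrow0 .
\end{equation}
Take a ball centered at $\xi$ whose closure misses $\supp\pi_{0}$ and the zeros of $Du$ in $\bar G$. Let $\vartheta$ be the first exit time of $X$ from this ball. Then $0<\vartheta\leq\tau$, because $X_{\tau}\in\supp\pi_{0}$.

Put $\psi_{s}=(Du\cdot aDu)^{1/2}(X_{s})$. By \eqref{sde}, for $s<\vartheta$,
$$
d\,u^{2}(X_{s})=3\psi_{s}^{2}\,ds+2u(X_{s})\psi_{s}\,d\hat w_{s}
$$
with a one-dimensional Wiener process $\hat w$. By continuity this equation holds from $s=0$. Hence
$$
u(X_{s})=R\Big(\int_{0}^{s}\psi_{t}^{2}\,dt\Big),\qquad s\leq\vartheta,
$$
where $R$ is a three-dimensional Bessel process started at zero. By the Dvoretzky--Erd\H os test, $R(t)\geq t^{5/9}$ for all small $t$ (a.s.). Together with \eqref{sde} and \eqref{levy} this shows that the drift of $Y$ equals
\begin{equation}\label{drift}
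\frac{(\sigma^{*}Du)(\xi)}{u(X_{s})}+O(s^{-1/9})
=\frac{\psi_{0}\,\rho(\xi)}{u(X_{s})}+O(s^{-1/9}),\qquad s\downarrow0,
\end{equation}
with a random constant in the remainder.

If $\rho(\xi)=0$, the drift is a.s.\ square integrable on $[0,\tau]$. The law of a Wiener process with an adapted, a.s.\ square integrable drift is absolutely continuous with respect to $W$ on finite intervals \cite[Theorem 7.4]{LS}. We apply this to $Y$ continued after $\tau$ by the increments of $b'$. Lemma \ref{reduce}(i) then shows that $\mu(dt,\{\rho=0\})$ is absolutely continuous.

We turn to \eqref{recover}. The process $e^{t/2}R(e^{-t})$ is the modulus of a stationary Ornstein--Uhlenbeck process, and $E[1/R(1)]=\sqrt{2/\pi}$. By the ergodic theorem, as $\varepsilon\downarrow0$,
$$
\int_{\varepsilon}^{1}\frac{dt}{t^{1/2}R(t)}\sim\sqrt{2/\pi}\,\ln(1/\varepsilon)\quad\text{(a.s.)}.
$$
Since $\psi_{s}\to\psi_{0}$, a change of variable gives the same asymptotics for the integral of $\psi_{0}s^{-1/2}/u(X_{s})$ over $[\varepsilon,\vartheta]$. The integral $\int_{\varepsilon}^{1}s^{-1/2}db'_{s}$ is a Wiener process at time $\ln(1/\varepsilon)$ and so is $o(\ln(1/\varepsilon))$. By \eqref{drift},
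$$
\frac1{\ln(1/\varepsilon)}\int_{\varepsilon}^{\vartheta}s^{-1/2}\,dY_{s}\to\sqrt{2/\pi}\,\rho(\xi)\quad\text{(a.s.)}.
$$
Integration by parts gives
$$
\int_{\varepsilon}^{\tau}s^{-3/2}Y_{s}\,ds=2\varepsilon^{-1/2}Y_{\varepsilon}
+2\int_{\varepsilon}^{\vartheta}s^{-1/2}\,dY_{s}+O(1),
$$
and \eqref{recover} follows in view of \eqref{levy}.

If $\tau$ is replaced in \eqref{recover} by a fixed $t>0$, then by the ergodic theorem for the Wiener process the limit is zero (a.s.). By Fubini's theorem, the set of $t\in(0,T]$ at which the limit exists and is not zero has Lebesgue measure zero (a.s.). This set depends only on $y_{[0,T]}$, and by \eqref{recover} it carries $\mu(dt,\{\rho\neq0\})$. So this measure is singular.

Finally, if the relatively open set $\{\rho\neq0\}$ is not empty, then by the support theorem $P(\tau\leq T,\rho(x_{\tau})\neq0)>0$. This proves the last assertion. \qed

\mysection{Appendix}\label{s7}

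The first lemma is a case of Nagasawa's theorem \cite{Na}. We use the notation of Section \ref{s2} and the generator \eqref{gen}.

\begin{lemma}\label{reversal}
The law $P(\cdot\mid\tau<\infty)$ and $\omega$-almost all $Q^{\xi}$ are admissible. Conditioning on a germ event of positive probability preserves admissibility. For Borel $f\geq0$,
\begin{equation}\label{occup}
\int\omega(d\xi)\int_{0}^{\infty}\!\!\int_{G}q^{\xi}_{s}(x)f(s,x,\xi)\,dx\,ds
=\int_{G}E_{x}I_{\tau<\infty}f(\tau,x,x_{\tau})\,dx .
\end{equation}
\end{lemma}

Proof. The transition density of $(x_{t},y_{t})$ is symmetric and invariant under translations in $y$. Hence under $\int P_{x}\,dx$ the paths $(x_{t-s},y_{t-s}-y_{t})_{s\leq t}$ and $(x_{s},y_{s})_{s\leq t}$ have the same law. By this and the Markov property at $t$, for Borel $H,F\geq0$,
\begin{multline*}
E\int_{0}^{\tau}H(t,x_{(t-\cdot)^{+}},y_{(t-\cdot)^{+}}-y_{t})\,F(x_{t+\cdot},y_{t+\cdot}-y_{t})\,dt\\
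=\int_{G}u(x)\hat H(x)\,E_{x}F\,dx .
\end{multline*}
Take the first factor to be $1/u(x_{t})$, take $F=I_{\tau<\infty}f(\tau,x_{0},x_{\tau})$, and substitute $s=\tau-t$. Once admissibility is known, this is \eqref{occup}.

To prove admissibility, note that the right side does not change if the first factor on the left is replaced with $\hat H(x_{t})$. Take for $F$ the product of $I_{\tau<\infty}$ and an arbitrary function of $\tau$ and of the path reversed from $\tau$. The same substitution gives \eqref{markov} under $P(\cdot\mid\tau<\infty)$ for almost all $s$.

The $u$-transform is itself a Markov process, so \eqref{markov} at one time implies it at all later times. It is therefore enough to check \eqref{markov} for a sequence of times tending to zero and a countable family of functions $H$. Since $X_{0}$ and germ events are $\cG_{s}$-measurable for all $s>0$, the assertions about conditioning follow. \qed

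\medskip
From now on Assumption \ref{const} holds. We use the following facts of classical potential theory (see \cite{AG}, \cite{PS}).

By It\^o's formula, the function $u$, extended by zero on $K$, satisfies
\begin{equation}\label{riesz}
\tfrac12\Delta u=\omega-\pi_{0}
\end{equation}
in the sense of distributions on $\bR^{d}$. After a modification on a polar subset of $\partial G$, which we always make, $u$ is subharmonic outside $\supp\pi_{0}$. The measure $\omega$ charges no polar set.

If $F$ is a compact subset of a ball $B$, the probability that a Wiener process hits $F$ at a positive time before leaving $B$ is the Green potential in $B$ of the equilibrium measure $e$. This measure lives on $F$, has mass $\frac12\capa(F,B)$, and charges no polar set. Its potential equals $1$ on $F$ outside a polar set.

For $F\subset\bar B_{1}$ and $R\geq2$ we have $\capa(F,B_{R})\leq\capa(F,B_{2})\leq N(d,R)\capa(F,B_{R})$. In particular,
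\begin{equation}\label{quasi}
\lambda(\xi,r)\leq N\lambda(\xi,t),\qquad r\leq t\leq2r .
\end{equation}

\begin{lemma}
For $\xi\in\partial G$, $r>0$, $R\geq1$, and $x\in G\cap\bar B_{Rr}(\xi)$,
\begin{equation}\label{diag}
p^{G}_{r^{2}}(x,x)\leq\big(1-c(d,R)\lambda(\xi,r)\big)\,p_{r^{2}}(0).
\end{equation}
Furthermore,
\begin{equation}\label{hit}
\int_{G\cap B_{r}(\xi)}P_{x}\big(x_{\cdot}\text{ hits $K$ before leaving }B_{r}(\xi)\big)\,dx
\leq Nr^{d}\lambda(\xi,r).
\end{equation}
\end{lemma}

Proof. By scaling we may take $\xi=0$ and $r=1$. Let $F=K\cap\bar B_{1}$. Estimate \eqref{hit} follows by integrating the equilibrium potential of $F$ in $B_{2}$.

For \eqref{diag} take $B=B_{R+1}$, and let $\tau_{F}$ be the hitting time of $F$. Subtracting from the equilibrium potential its image under the semigroup killed on leaving $B$, at time $1/2$, we get
$$
P_{x}(\tau_{F}\leq1/2)\geq\int_{0}^{1/2}\!\!\int p^{B}_{t}(x,x')\,e(dx')\,dt\geq c\lambda(0,1).
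$$
It remains to note that
$$
p_{1}(0)-p^{G}_{1}(x,x)\geq E_{x}I_{\tau_{F}\leq1/2}\,p_{1-\tau_{F}}(x_{\tau_{F}}-x)
\geq cP_{x}(\tau_{F}\leq1/2).
$$
This proves \eqref{diag}. \qed

\begin{lemma}\label{pot}
Fix $r_{0}\in(0,1/2)$ such that the distance between $K$ and $\supp\pi_{0}$ exceeds $4r_{0}$. For $\xi\in\partial G$ let $U(\xi,r)$ be the mean of $u$ over $\partial B_{r}(\xi)$. Then for $r\leq2r_{0}$, with constants depending only on $d$,
\begin{gather}
0<U(\xi,r)=u(\xi)+c\int_{0}^{r}t^{1-d}\omega(B_{t}(\xi))\,dt,\label{mean}\\
\sup_{B_{r}(\xi)}u\leq NU(\xi,2r),\label{sup}\\
N^{-1}\omega(B_{r}(\xi))\leq r^{d-2}\lambda(\xi,r)\,U(\xi,2r)\leq N\omega(B_{2r}(\xi)).\label{two}
\end{gather}
For $2^{-j}\leq r_{0}$ the ratios $\kappa_{j}(\xi)=U(\xi,2^{1-j})/U(\xi,2^{-j})\geq1$ satisfy
\begin{equation}\label{ratio}
1-1/\kappa_{j+1}(\xi)\leq N\lambda(\xi,2^{-j})\,\kappa_{j}(\xi).
\end{equation}
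\end{lemma}

Proof. In $B=B_{2r}(\xi)$ the Riesz decomposition represents $u$ as $H$ minus the Green potential of $\omega$, where $H\geq u\geq0$ is harmonic and $H(\xi)=U(\xi,2r)$. By Harnack's inequality $H\asymp U(\xi,2r)$ on $\bar B_{r}(\xi)$, which gives \eqref{sup}. Since $u>0$ in $G$, it follows that $U>0$. The equality in \eqref{mean} is the decomposition in $B_{r}(\xi)$ evaluated at the center.

Let $e$ be the equilibrium measure of $K\cap\bar B_{r}(\xi)$ in $B$, and let $h$ be its potential. Since $u=0$ on $K$ outside a polar set, integrating the decomposition against $e$ gives
$$
\int H\,de=\int_{B}h\,d\omega .
$$
The left side is comparable to $r^{d-2}\lambda(\xi,r)U(\xi,2r)$, and the right side lies between $\omega(B_{r}(\xi))$ and $\omega(B_{2r}(\xi))$. This is \eqref{two}. Finally, by \eqref{mean} and \eqref{two},
$$
U(\xi,r)-U(\xi,r/2)\leq Nr^{2-d}\omega(B_{r}(\xi))\leq N\lambda(\xi,r)U(\xi,2r),
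$$
and dividing by $U(\xi,r)$ gives \eqref{ratio}. \qed

\end{document}
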